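\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\co}{\mathcal O}
\newcommand{\cl}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,#1)}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Unconditional simultaneous nonvanishing of Dirichlet $L$-functions in Galois orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
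Let $q=p^k$, with $p$ a fixed odd prime and $k\to\infty$, and let $\eta_1,\eta_2$ be imprimitive characters modulo $q$. We prove unconditionally that $L(1/2,\chi\eta_1)L(1/2,\chi\eta_2)\neq0$ for at least $1/9-o(1)$ of the characters $\chi$ in any Galois orbit of primitive characters modulo $q$. Bui, Florea and Ngo had obtained an unspecified positive proportion, depending on $p$, under the Generalized Riemann Hypothesis. We also obtain, unconditionally, a positive proportion for three twists, and an explicit positive proportion for two twists in every thin orbit of size at least $q^{6/7+\eps}$. The main new ingredient is a power saving for long bilinear forms with products of root numbers, proved by repeatedly conjugating $p$-adic oscillatory operators.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A conjecture going back to Chowla \cite{Cho65} asserts that no Dirichlet $L$-function vanishes at $s=1/2$. The mollifier method confirms this for a positive proportion of the primitive characters to a large modulus. Iwaniec and Sarnak \cite{IS99} obtained the proportion $1/3$. With the two-piece mollifier of Michel and VanderKam \cite{MV00}, Khan, Mili\'cevi\'c and Ngo \cite{KMN22} reached $5/13$ for prime moduli, and Durkan and Pearce-Crump \cite{DP26} recently reached $3/8$ for all moduli.

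It is harder to show that several central values are nonzero at once. For the full family of characters to a prime modulus, Zacharias \cite{Zac19} obtained a positive proportion for three twists. Bui, Florea and Milinovich treat four twists under the Generalized Riemann Hypothesis (GRH); see \cite{BFM26} and the references there.

We study this question in Galois orbits. Let $q=p^k$, where $p$ is a fixed odd prime. The group $\Gal(\Q(\bmu_{\phi(q)})/\Q)$ permutes the primitive characters modulo $q$ by acting on their values, and we write $\co$ for any one of its orbits. Khan, Mili\'cevi\'c and Ngo \cite{KMN16} showed that $L(1/2,\chi)\ne0$ for at least $1/3-o(1)$ of the $\chi\in\co$. Assuming GRH, Bui, Florea and Ngo \cite[Theorem 1.1]{BFN25} showed that
\[
\#\big\{\chi\in\co: L(\tfrac12,\chi\eta_1)L(\tfrac12,\chi\eta_2)\neq0\big\}\gg_p q
\]
for distinct imprimitive characters $\eta_1,\eta_2$ modulo $q$. Their unconditional lower bound is $q^{2/3-\eps}$. Our main result removes GRH and gives an explicit proportion that does not depend on $p$.

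\begin{thm}\label{thm:two}
Let $q=p^k$ with $p$ a fixed odd prime. For every Galois orbit $\co$ of primitive characters modulo $q$ and all imprimitive characters $\eta_1,\eta_2$ modulo $q$, we have
\[
\#\big\{\chi\in\co: L(\tfrac12,\chi\eta_1)L(\tfrac12,\chi\eta_2)\neq0\big\}\geq\Big(\frac19-o(1)\Big)|\co|
\]
as $k\to\infty$, uniformly in $\co,\eta_1,\eta_2$.
\end{thm}

We can also add a third twist, still unconditionally.

\begin{thm}\label{thm:three}
With $q$ and $\co$ as above and $k$ large, for all imprimitive characters $\eta_1,\eta_2,\eta_3$ modulo $q$ we have
\[
\#\big\{\chi\in\co: L(\tfrac12,\chi\eta_1)L(\tfrac12,\chi\eta_2)L(\tfrac12,\chi\eta_3)\neq0\big\}\gg_p q.
\]
\end{thm}

Theorem \ref{thm:two} is the limiting case of a result for much smaller families. Following \cite{KMN16}, for $0\le\kappa\le k-1$ a \emph{thin Galois orbit} $\co_\kappa$ is an orbit of primitive characters modulo $q$ under the subgroup $\Gal(\Q(\bmu_{\phi(q)})/\Q(\bmu_{\phi(p^{k-\kappa})}))$. It has $p^\kappa$ elements if $\kappa\le k-2$.

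\begin{thm}\label{thm:thin}
Fix $6/7<\rho<1$, and let $\rho k\le\kappa\le k-1$. Uniformly for thin orbits $\co_\kappa$ and imprimitive characters $\eta_1,\eta_2$ modulo $q$, we have
\begin{align*}
\frac1{|\co_\kappa|}\#\big\{\chi\in\co_\kappa: L(\tfrac12,\chi\eta_1)L(\tfrac12,\chi\eta_2)\neq0\big\}&\geq\Big(\frac{7\rho-6}{7\rho-4}\Big)^2-o(1),\\
\frac1{|\co_\kappa|}\#\big\{\chi\in\co_\kappa: L(\tfrac12,\chi\eta_1)\neq0\big\}&\geq\frac{7\rho-5}{7\rho-3}-o(1).
\end{align*}
\end{thm}

In particular, the proportion $1/3$ of \cite{KMN16} for one $L$-function in a full orbit improves to $1/2$.

These theorems follow from three estimates for mollified moments. Fix $\theta>0$ and a real function $f\in C_c^\infty(\R)$ with $f(0)=1$ and $f(t)=0$ for $t\geq1$. Put
\[
y=q^\theta,\qquad x_m=\mu(m)f\Big(\frac{\log m}{\log y}\Big),\qquad
\cl(\chi)=L(\tfrac12,\chi)\sum_{m\le y}\frac{x_m\chi(m)}{\sqrt m}.
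\]
We write $\E$ for the average over $\chi\in\co_\kappa$.

\begin{thm}\label{thm:second}
Fix $6/7<\rho<1$ and $0<\theta<(7\rho-5)/4$, and let $\kappa=\lfloor\rho k\rfloor$. Uniformly in $\co_\kappa$ and in the imprimitive characters $\eta_1,\eta_2$, we have
\begin{enumerate}
\item[\rm(i)] $\E\,\cl(\chi\eta_1)=1+o(1)$;
\item[\rm(ii)] $\E\,|\cl(\chi\eta_1)|^2=1+\theta^{-1}\int_0^1f'(t)^2\,dt+o(1)$;
\item[\rm(iii)] $\E\,\cl(\chi\eta_1)\cl(\chi\eta_2)=1+o(1)$, whether or not $\eta_1=\eta_2$;
\item[\rm(iv)] $\E\,\cl(\chi\eta_1)\overline{\cl(\chi\eta_2)}=1+o(1)$ if $\eta_1\ne\eta_2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:third}
Let $\theta=10^{-3}$, $\rho=1-10^{-3}$ and $\kappa=\lfloor\rho k\rfloor$. Uniformly in $\co_\kappa$ and in the imprimitive characters $\eta_1,\eta_2,\eta_3$, we have
\[
\E\,\cl(\chi\eta_1)\cl(\chi\eta_2)\cl(\chi\eta_3)=1+o(1).
\]
\end{thm}

\begin{thm}\label{thm:fourth}
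Let $\theta=10^{-3}$. The sum of $|\cl(\chi)|^4$ over all primitive characters modulo $q=p^k$ is $O(q)$.
\end{thm}

Parts (i) and (ii) of Theorem \ref{thm:second} are essentially in \cite{KMN16}. The point of (iii) and (iv) is that $\theta$ may approach $1/2$. In (iv), the twisted moment formula of \cite{BFN25} allows only $\theta<1/4$ when $\eta_1\overline{\eta_2}$ has conductor close to $q$. Part (iii) contains the cross term that limits the length of the Michel--VanderKam mollifier in \cite{KMN22,DP26}. Once $\theta>1/4$, simultaneous nonvanishing follows from second moments alone, by a one-sided Chebyshev inequality of the type due to Marshall and Olkin \cite{MO60}. So Theorems \ref{thm:two} and \ref{thm:thin} need no fourth moment.

The key estimate is Proposition \ref{prop:bilinear}. It concerns kernels such as the Kloosterman sum $S(n,\overline m;q)$, with $m$ and $n$ almost as large as $q$, and it saves a power of $q$ over the bound given by orthogonality. We prove it by an operator version of van der Corput differencing. The argument was suggested by bounds for angles between fixed subspaces in representations of nilpotent groups \cite{EJ10}. For a different non-abelian approach, to the kernel $S(m,n;q)$, see Pascadi \cite{Pas25}.

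The deduction of Theorem \ref{thm:three} from a third and a fourth moment follows Zacharias \cite{Zac19}. Gao, Wu and Zhao \cite{GWZ25} give an asymptotic formula for the mollified fourth moment to any modulus, written out for even characters. We need only an upper bound, but for both parities, so we include a short proof of Theorem \ref{thm:fourth} based on \cite{DFI94}.

\begin{rem}
Unlike \cite{KMN16,BFN25}, we do not use the $p$-adic Roth theorem, and our results are effective. Chowla's conjecture predicts the proportion $1$ for any number of twists. We do not prove this, and we obtain no result for four or more twists.
\end{rem}

\section{Preliminaries}

\subsection{Notation}

We fix $6/7<\rho<1$ and $0<\theta<(7\rho-5)/4$, and we take $k$ large. Put
\[
\kappa=\lfloor\rho k\rfloor,\qquad P=p^\kappa,\qquad Q=pP,\qquad R=\frac q{p^2P},\qquad \Delta=p^{\lfloor\delta k\rfloor}.
\]
Here $\delta>0$ is fixed and so small that
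\begin{equation}\label{eq:param}
\delta<\min\Big(1-\rho,\frac1{28p},10^{-4}\Big),\qquad y^2R^{5/2}q^{20\delta}\le P.
\end{equation}
The second condition can be met because $2\theta+\frac52(1-\rho)<\rho$. Note that $\Delta\mid R$.

Implied constants may depend on $p,\rho,\theta,\delta,f,\eps$, but not on any character. The letter $c$ denotes positive constants depending at most on $p,\rho,\theta,\delta$. A star on a sum over integers means that the variables are coprime to $p$, and $\ell$ always denotes a prime.

For $D$ a power of $p$, we extend $e_D(x)=e^{2\pi ix/D}$ to $x\in\Z_p$ by continuity. We write $\exp_p$ and $\log_p$ for the $p$-adic exponential and logarithm, the latter extended to $\Z_p^\times$ so as to vanish on $\bmu_{p-1}$. The ring $\Z_p\langle\mathbf x\rangle$ consists of the power series over $\Z_p$ whose coefficients tend to $0$. Congruences in it are taken coefficientwise.

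\subsection{Approximate functional equation}

For a primitive character $\chi$ modulo $q$ with $\chi(-1)=(-1)^{\mathfrak a}$, $\mathfrak a\in\{0,1\}$, let
\[
w(\chi)=i^{-\mathfrak a}q^{-1/2}\sum_{x\pmod q}\chi(x)e_q(x)
\]
be its root number, so that $w(\overline\chi)=\overline{w(\chi)}$. Let $r\in\{1,2\}$, let $\chi_1,\dots,\chi_r$ be primitive modulo $q$, and write $\prod_jL(s,\chi_j)=\sum_nb(n)n^{-s}$. For any $X>0$ we have \cite[Theorem 5.3]{IK04}
\begin{equation}\label{eq:afe}
\prod_{j}L(\tfrac12,\chi_j)=\sum_n\frac{b(n)}{\sqrt n}V\Big(\frac nX\Big)+\prod_jw(\chi_j)\sum_n\frac{\overline{b(n)}}{\sqrt n}V\Big(\frac{nX}{q^r}\Big),
\end{equation}
where
\begin{equation}\label{eq:V}
V(x)=\frac1{2\pi i}\int_{(1)}\prod_j\frac{\Gamma\big(\frac{1/2+s+\mathfrak a_j}2\big)}{\pi^{s/2}\Gamma\big(\frac{1/2+\mathfrak a_j}2\big)}x^{-s}\frac{ds}s.
\end{equation}
The function $V$ is real, $V(x)=1+O(x^{1/3})$, and $x^jV^{(j)}(x)\ll_{j,C}(1+x)^{-C}$. We may therefore truncate sums where the argument of $V$ exceeds $q^\eps$.

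\subsection{Character averages and root numbers in thin orbits}

Fix $\chi_0\in\co_\kappa$. The orbit consists of the powers $\chi_0^j$ with $j\equiv1\pmod{\phi(q)/P}$, and $\chi_0^{\phi(q)/P}$ has order $P$. Hence
\[
\co_\kappa=\{\chi_0\psi_\tau:\tau\pmod P\},\qquad\psi_\tau(x)=e_Q(\tau\log_px).
\]
The parity is constant on $\co_\kappa$, and $\co_\kappa\eta$ is again a thin orbit if $\eta$ is imprimitive. For $p\nmid x$ we have
\begin{equation}\label{eq:orth}
\E\,\chi(x)=\chi_0(x)\sum_{\zeta\in\bmu_{p-1}}\one_{x\equiv\zeta\pmod Q}.
\end{equation}

Choose $a_0\in\Z_p^\times$ such that $\chi_0(x)=e_q(a_0\log_px)$ for $x\equiv1\pmod p$. For $j\geq 1$, define $a_j$ in the same way with $\chi_0\eta_j$ in place of $\chi_0$. As $\eta_j$ is imprimitive, $a_j\equiv a_0\pmod p$. For $a\in\Z_p^\times$, put
\[
\Phi_a(z)=\frac{(a+pz)\log_p(1+pz/a)-pz}{p^2}=\sum_{l\geq2}\frac{(-p)^{l-2}z^l}{l(l-1)a^{l-1}}\in\Z_p\langle z\rangle,
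\]
so that $\Phi_a'(z)=p^{-1}\log_p(1+pz/a)$. The next lemma is a form of the classical evaluation of Gauss sums to prime power moduli.

\begin{lem}\label{lem:root}
We have $w(\chi_0\eta_j\psi_\tau)=w(\chi_0\eta_j)\,\psi_\tau(a_j)\,e_P\big(R^{-1}\Phi_{a_j}(R\tau)\big)$.
\end{lem}

\begin{proof}
Let $\chi=\chi_0\eta_j\psi_\tau$ and $a=a_j+pR\tau$, so that $\chi(x)=e_q(a\log_px)$ for $x\equiv1\pmod p$. The Gauss sum of $\chi$ equals
\[
\chi(-a)e_q(-a)\sum_{x\pmod q}\chi(x)e_q\big(-a(x-1)\big).
\]
Replacing $x$ by $x(1+p^{\lceil k/2\rceil}i)$ and averaging over $i$, we see that only the terms $x=1+p^{\lfloor k/2\rfloor}n$ survive. Such a term equals $e_q(-ap^{2\lfloor k/2\rfloor}n^2/2)$. So the sum over $x$ depends on $a$ only modulo $p$, and is independent of $\tau$. Finally,
\[
\chi(-a)e_q(-a)=\chi_0\eta_j(-a_j)e_q(-a_j)\,\psi_\tau(a_j)\,e_q\big(a\log_p(a/a_j)-(a-a_j)\big),
\]
and the argument of the last exponential is $p^2\Phi_{a_j}(R\tau)$.
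\end{proof}

\subsection{Roots of unity and congruences}

We use the following standard fact. If a box centered at the origin of $\R^2$ contains two linearly independent points of a lattice of covolume $Q$, then it contains $O(\mathrm{area}/Q)$ points of that lattice.

\begin{lem}\label{lem:cong}
Let $Q_0\mid Q$ with $Q_0\geq q^{1/2}$, and let $v\in\Z_p$ satisfy $v^{p-1}\equiv1\pmod{Q_0}$. For $X\le q^3$ we have
\[
\sumstar_{\substack{mn\le X,\ m\neq n\\ m\equiv vn\pmod Q}}\frac1{\sqrt{mn}}\ll q^\eps\Big(\frac{X^{1/2}}Q+q^{-1/(4p)}\Big).
\]
\end{lem}

\begin{proof}
At the cost of a factor $O(\log q)$ we may assume that $(m,n)=1$. Distinct coprime pairs are linearly independent, so there are $O(1+MN/Q)$ pairs with $M\le m<2M$ and $N\le n<2N$. For each of them $m^{p-1}-n^{p-1}$ is a nonzero multiple of $Q_0$, whence $mn\geq q^{1/(2p)}$. Now sum over dyadic $M$ and $N$.
\end{proof}

\subsection{$L$-functions near $s=1$ and Euler products}

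We quote two results of Banks and Shparlinski \cite[Sections 2.1 and 3.2]{BS}, which sharpen work of Postnikov, Gallagher and Iwaniec. First, there are absolute constants $\gamma_0,\xi_0>0$ such that every primitive character $\eta$ modulo $p^h$ satisfies
\[
\sum_{n\le N}\eta(n)\ll N^{1-\xi_0(\log N/\log p^h)^2}\qquad(p^{\gamma_0}\le N\le p^h).
\]
Second, no $L$-function of a character modulo $q$ vanishes in the region $|\Im s|\le1$, $\Re s>1-c(\log q)^{-2/3}(\log\log q)^{-1/3}$.

\begin{lem}\label{lem:L1}
The following hold uniformly for nonprincipal characters $\eta$ modulo $q$.
\begin{enumerate}
\item[\rm(i)] If $W(x)=1+O(x^{1/3})$ and $W(x),\,xW'(x)\ll(1+x)^{-1}$, then for $q^\delta\le N\le q^2$,
\[
\sum_n\frac{\eta(n)}nW\Big(\frac nN\Big)=L(1,\eta)+O(q^{-c}).
\]
\item[\rm(ii)] $L(1,\eta)=o(\log q)$, and $L(1+s,\eta)=(1+o(1))L(1,\eta)$ for $s\ll1/\log q$.
\end{enumerate}
\end{lem}

\begin{proof}
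Fix $0<\sigma<1$. The first quoted result and periodicity give $c_\sigma>0$ such that
\[
\sum_{n\le x}\eta(n)\ll_\sigma\min(xq^{-c_\sigma},q)\qquad(x\geq q^\sigma).
\]
For (i), take $\sigma=\delta/2$, and estimate $\sum\eta(n)n^{-1}(1-W(n/N))$ trivially for $n\le q^\sigma$ and by partial summation for $n>q^\sigma$.

For (ii), let $r=(\log q)^{-9/10}$. The same splitting gives
\[
|L(s,\eta)|\le q^{\sigma|s-1|}(2+\sigma\log q)\qquad(|s-1|\le5r)
\]
for large $k$. As $\sigma$ is arbitrary, $L(1,\eta)=o(\log q)$. This disc is free of zeros, and $|L(1+r,\eta)|\gg r$. The Borel--Carath\'eodory theorem, on the discs of radii $2r$ and $4r$ about $1+r$, now gives $(L'/L)(s,\eta)\ll\sigma\log q+r^{-1}\log\log q$ for $|s-1|\le r$, with an absolute constant. Hence $L'/L=o(\log q)$ there, and (ii) follows.
\end{proof}

We evaluate main terms by the Fourier method used for smooth sieve weights in \cite[Appendix D]{GT10}. Write $e^tf(t)=\int_\R F(\xi)e^{-i\xi t}d\xi$, where $F$ is a Schwartz function. For the $j$th mollifier variable we insert
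\begin{equation}\label{eq:fourier}
x_m=\mu(m)\int_\R m^{-s_j}F(\xi_j)\,d\xi_j,\qquad s_j=\frac{1+i\xi_j}{\log y},
\end{equation}
and we put $\Xi=\prod_j(2+|\xi_j|)$. We have
\begin{equation}\label{eq:Fint}
\int F(\xi)\,d\xi=1,\qquad\iint\frac{(1+i\xi_1)(1+i\xi_2)}{2+i\xi_1+i\xi_2}F(\xi_1)F(\xi_2)\,d\xi_1d\xi_2=\int_0^1f'(t)^2dt.
\end{equation}
Mertens' estimates give
\begin{equation}\label{eq:mertens}
\sum_\ell\frac{|\ell^{-z}-\one_{\ell\le y}|}{\ell}\ll\log\Xi\qquad\text{if}\quad\Re z\geq\frac1{2\log y},\quad z\ll\frac\Xi{\log y}.
\end{equation}
So, for boundedly many such $z_i$ and bounded coefficients $\gamma_i(\ell)$,
\begin{equation}\label{eq:euler}
\prod_\ell\Big(1+\sum_i\frac{\gamma_i(\ell)}{\ell^{1+z_i}}+O(\ell^{-3/2})\Big)\ll\Xi^{O(1)}\exp\Big(\Re\sum_{\ell\le y}\sum_i\frac{\gamma_i(\ell)}\ell\Big).
\end{equation}
By \eqref{eq:mertens} and Lemma \ref{lem:L1}(ii), for nonprincipal $\eta$ we also have
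\begin{equation}\label{eq:L1euler}
\exp\Big(\Re\sum_{\ell\le y}\frac{\eta(\ell)}\ell\Big)\asymp\Big|L\Big(1+\frac1{\log y},\eta\Big)\Big|\asymp|L(1,\eta)|.
\end{equation}

\section{Bilinear forms with root numbers}

In this section we prove two estimates. The first involves two root numbers.

\begin{prop}\label{prop:bilinear}
Suppose that either
\begin{enumerate}
\item[\rm(a)] $\omega(\chi)=w(\chi\eta_1)w(\chi\eta_2)$, or
\item[\rm(b)] $\omega(\chi)=w(\chi\eta_1)\overline{w(\chi\eta_2)}$ and $P\,|(a_1-a_2)R|_p\geq\Delta$.
\end{enumerate}
If $N\le P/(R^{1/2}\Delta^2)$, then for all complex $\alpha_m,\beta_n$ we have
\[
\E\,\omega(\chi)\sum_{m,n\le N}\alpha_m\beta_n\chi(m)\overline\chi(n)\ll q^{-c}\|\alpha\|_2\|\beta\|_2.
\]
\end{prop}

The second involves a single root number.

\begin{prop}\label{prop:farey}
Let $Qq^{-7\delta}\le Y\le Qq^{-\delta}$ and $Z=q^{1-\delta}/Y$. Suppose that $\beta_{m,n}\ll(mn)^{-1/2}$. For all complex $\alpha_l$ and every imprimitive $\eta$ we have
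\[
\E\,w(\chi\eta)\sum_{l\le Y}\sum_{m\le y}\sum_{n\le Zm}\alpha_l\beta_{m,n}\chi(m)\overline\chi(ln)\ll q^{-c}\|\alpha\|_2.
\]
\end{prop}

\subsection{A class of operators}

Let $\pi\in p\Z_p$ and $G\in\Z_p\langle\mathbf x,\mathbf z\rangle^n$, where $\mathbf x$ is an $n$-tuple. By the contraction principle, the substitution $\mathbf x\mapsto\mathbf x+\pi G(\mathbf x,\mathbf z)$ has an inverse $\mathbf x\mapsto\mathbf x+\pi\widetilde G(\mathbf x,\mathbf z)$ of the same kind. For each value of the parameters $\mathbf z$, it therefore permutes the residues modulo every power of $p$. This gives an exact stationary phase formula.

\begin{lem}\label{lem:stat}
Let $\pi\in p\Z_p$ and $G\in\Z_p\langle\mathbf r,\mathbf s,\mathbf z\rangle$, where $\mathbf r,\mathbf s$ are $n$-tuples. There is $G^*\in\Z_p\langle\mathbf z\rangle$ with $G^*\equiv G(0,0,\mathbf z)\pmod\pi$ such that
\[
P^{-n}\sum_{\mathbf r,\mathbf s\pmod P}e_P\big(\mathbf r\cdot\mathbf s+\pi G(\mathbf r,\mathbf s,\mathbf z)\big)=e_P\big(\pi G^*(\mathbf z)\big).
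\]
\end{lem}

\begin{proof}
Write $G=G(0,0,\mathbf z)+\mathbf r\cdot G_1+\mathbf s\cdot G_2$. The phase equals
\[
\pi G(0,0,\mathbf z)+(\mathbf r+\pi G_2)\cdot(\mathbf s+\pi G_1)-\pi^2G_1\cdot G_2.
\]
Take $\mathbf r+\pi G_2$ and $\mathbf s+\pi G_1$ as new variables. We obtain $e_P(\pi G(0,0,\mathbf z))$ times a sum of the original kind with $\pi^2$ in place of $\pi$. Repeat until the perturbation is divisible by $P$, at which point the normalized sum is $1$.
\end{proof}

Put $g(u)=(\exp_p(pu)-1)/p\in\Z_p\langle u\rangle$. Then $g(u)\equiv u\pmod p$ and
\begin{equation}\label{eq:gadd}
g(u+v)=g(u)+\exp_p(pu)g(v).
\end{equation}
Our operators act on $\ell^2(\Z/P\Z)$. For $t\in\Z_p$, let $U_t$ be multiplication by $e_P(tg(u))$. A \emph{symbol} is a pair $(\lambda,A)$ with
\[
0\ne\lambda\in\Z_p,\qquad A\in z\Z_p\langle u,z\rangle,\qquad\lambda\big(A(u,z)-A(0,z)\big)\equiv0\pmod\Delta.
\]
Its \emph{level} is $D=P|\lambda R|_p$, and its operator $T_{\lambda,A}$ has the matrix
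\[
T_{\lambda,A}(u,v)=\frac1P\sum_{\tau\pmod P}e_P\big((u-v)\tau+\lambda R^{-1}A(u,R\tau)\big).
\]
The substitutions in the next proof are a $p$-adic version of Kuranishi's change of variables from the theory of pseudodifferential operators.

\begin{lem}\label{lem:step}
The operator $T=T_{\lambda,A}$ is unitary. If $0\neq t\in\Delta\Z_p$, then $TU_tT^*=WT_{\lambda tR,\widetilde A}$, where $W$ is diagonal and unitary, $(\lambda tR,\widetilde A)$ is a symbol, and
\[
\widetilde A(u,z)\equiv B(u,z)-B(u,0)\pmod\Delta,\qquad B=\exp_p(pu)\,\lambda^{-1}g(\lambda\,\partial_zA).
\]
\end{lem}

\begin{proof}
Write $S(u,\tau)=\lambda R^{-1}A(u,R\tau)$. The operator $T$ is characterized by sending each function $u\mapsto e_P(u\tau)$ to $u\mapsto e_P(u\tau+S(u,\tau))$. Multiplying out the matrices, we find that $TU_tT^*$ sends this function to
\begin{equation}\label{eq:TUT}
\frac1{P^2}\sum_{v,s,r,\sigma\pmod P}e_P\big(u\tau+s(u-v)+r(\tau-\sigma)+S(u,\sigma+s)-S(u+r,\sigma)+tg(v)\big).
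\end{equation}
Here we also allow $t=0$. Define power series $A_1,A_2,g_1$ by
\begin{align*}
A(u+r,z)-A(u,z)&=rA_1(u,r,z),\\
A(u,z+z')-A(u,z)&=z'A_2(u,z,z'),\\
g(u-v')-g(u)&=v'g_1(u,v').
\end{align*}
Note that $\lambda A_1$ is divisible by $\Delta z$. We replace $v$, $s$ and $\sigma$, in this order, by
\[
v'=u-v+\lambda A_2(u,R\sigma,Rs),\qquad s'=s+tg_1(u,v'),\qquad\sigma'=\tau-\sigma-\lambda R^{-1}A_1(u,r,R\sigma).
\]
Each substitution permutes the residues modulo $P$. By \eqref{eq:gadd}, the phase becomes
\[
u\tau+tg(u)+s'v'+r\sigma'+t\lambda G,\qquad G=\exp_p\big(p(u-v')\big)\,\lambda^{-1}g\big(\lambda A_2(u,R\sigma,Rs)\big).
\]
For $t=0$ this shows that $TT^*$ is the identity.

Now put $z=R\tau$. The last substitution reads $R\sigma+\lambda A_1(u,r,R\sigma)=z-R\sigma'$. Hence $R\sigma$ is given by an element of $\Z_p\langle u,z,r,\sigma'\rangle$ that is congruent to $z$ modulo $\Delta$. Also $Rs=R(s'-tg_1(u,v'))$ is divisible by $\Delta$, and $\lambda^{-1}g(\lambda x)\in\Z_p\langle x\rangle$. It follows that
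\[
G\in\Z_p\langle u,z,s',v',r,\sigma'\rangle,\qquad G|_{s'=v'=r=\sigma'=0}\equiv B(u,z)\pmod\Delta.
\]
By Lemma \ref{lem:stat}, the sum \eqref{eq:TUT} equals $e_P(u\tau+tg(u)+t\lambda G^*(u,R\tau))$ with $G^*\equiv B\pmod\Delta$. We take $\widetilde A=G^*(u,z)-G^*(u,0)$, and we let $W$ be multiplication by $e_P(tg(u)+t\lambda G^*(u,0))$.
\end{proof}

Put $H_0=R^{1/2}\Delta^2$. We call a set $I\subset\Z/P\Z$ \emph{short} if
\begin{equation}\label{eq:short}
g(I)\subset\{b+di\pmod P:\ i\in\Z,\ 0\le i\le P/H_0\}
\end{equation}
for some $b\in\Z_p$ and $d\in\Z_p^\times$. We write $\one_I$ also for multiplication by the indicator function of $I$.

\begin{lem}\label{lem:end}
Let $(\lambda,A)$ be a symbol of level $D$, where $\Delta\le D\le R\Delta^3$, and write $A=\sum_{l\geq1}C_l(u)z^l$. Suppose that $\ord_pC_2(u)\le K$ for all $u\in\Z_p$, with $K$ fixed. Then for short sets $I,J$ we have $\|\one_IT_{\lambda,A}\one_J\|\ll_K\Delta^{-1/2}$.
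\end{lem}

\begin{proof}
Fix $u$. As $p^{K+1}\mid R$ for large $k$, we have
\[
\lambda R^{-1}A(u,R\tau)=\lambda C_1(u)\tau+\lambda RC_2(u)h(\tau),\qquad h\in\Z_p\langle\tau\rangle,\quad h\equiv\tau^2\pmod p.
\]
Modulo $P$, the last term has period $D$ in $\tau$. So $T_{\lambda,A}(u,v)=0$ unless
\begin{equation}\label{eq:support}
v\equiv u+\lambda C_1(u)\pmod{P/D}.
\end{equation}
In that case the entry is $D^{-1}\sum_{\tau\pmod D}e_D(j\tau+j'C_2(u)h(\tau))$ for some $j\in\Z_p$ and $j'\in\Z_p^\times$. We square its modulus and use Weyl differencing. We have $h(\tau+s)-h(\tau)=sh_s(\tau)$ with $h_s(\tau)\equiv2\tau+s\pmod p$, so $h_s$ permutes the residues modulo $D$. Only shifts with $D\mid sC_2(u)$ contribute, and thus $|T_{\lambda,A}(u,v)|^2\le p^K/D$.

The maps $g$ and $u\mapsto u+\lambda C_1(u)$ permute the residues modulo $P/D$. By \eqref{eq:short} and \eqref{eq:support}, each row and each column of $\one_IT_{\lambda,A}\one_J$ has at most $1+D/H_0$ nonzero entries. By Schur's test the norm is $\ll D^{-1/2}+D^{1/2}/H_0\le2\Delta^{-1/2}$.
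\end{proof}

\subsection{Proof of Proposition \ref{prop:bilinear}}

In case (a) we replace $\omega$ by $\overline\omega$; this is allowed, as we may conjugate the whole sum and interchange $m$ and $n$. By Lemma \ref{lem:root},
\begin{equation}\label{eq:omega}
\omega(\chi_0\psi_\tau)=\omega(\chi_0)\psi_\tau(a)e_P\big(\lambda_0R^{-1}A_0(R\tau)\big),
\end{equation}
where
\begin{align*}
a&=(a_1a_2)^{-1},&\lambda_0&=1,&A_0&=-\Phi_{a_1}-\Phi_{a_2}&&\text{in case (a)},\\
a&=a_1/a_2,&\lambda_0&=a_1-a_2,&A_0&=(\Phi_{a_1}-\Phi_{a_2})/(a_1-a_2)&&\text{in case (b)}.
\end{align*}
In both cases $(\lambda_0,A_0)$ is a symbol of level at least $\Delta$, and the coefficient of $z^2$ in $A_0$ is a unit. For $p\nmid mn$ we have
\[
\E\,\omega(\chi)\chi(m)\overline\chi(n)=\omega(\chi_0)\chi_0(m)\overline{\chi_0}(n)\,T_{\lambda_0,A_0}\Big(\frac{\log_p(am)}p,\frac{\log_pn}p\Big).
\]
Fix the classes of $m$ and $n$ modulo $p$. If $am\equiv\zeta\pmod p$ with $\zeta\in\bmu_{p-1}$, then $g(p^{-1}\log_p(am))=(am/\zeta-1)/p$. So, as $m\le N$ varies, the points $p^{-1}\log_p(am)$ are distinct modulo $P$ and form a short set. The same holds for $n$. It therefore suffices to prove that
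\begin{equation}\label{eq:goal}
\|\one_IT_{\lambda_0,A_0}\one_J\|\ll q^{-c}\qquad\text{for all short }I,J.
\end{equation}

Let $T=T_{\lambda,A}$ have level $D>R\Delta^3$, and let $b,d$ be as in \eqref{eq:short} for the set $J$. Since $\Delta^2/H_0\le1/6$, we have
\[
\one_J(v)\le4\Big|\frac1\Delta\sum_{0\le j<\Delta}e_P\big(j\Delta d^{-1}(g(v)-b)\big)\Big|^2.
\]
We insert this in $\|\one_IT\one_J\|^2=\|\one_IT\one_JT^*\one_I\|$ and expand the square. As $T$ is unitary, we get
\begin{equation}\label{eq:vdc}
\|\one_IT\one_J\|^2\le\frac4\Delta+4\max_{0<|j|<\Delta}\|\one_ITU_{j\Delta/d}T^*\one_I\|.
\end{equation}
By Lemma \ref{lem:step}, each norm on the right equals $\|\one_I\widetilde T\one_I\|$, where $\widetilde T$ is the operator of a symbol of level $\widetilde D=D|j\Delta R|_p$. Note that $\Delta\le\widetilde D\le D/\Delta^2$.

Starting from $(\lambda_0,A_0)$, we apply \eqref{eq:vdc} repeatedly, each time choosing a maximizing $j$, until the level lies in $[\Delta,R\Delta^3]$. This takes $i$ steps, where $0\le i\le1/\delta$. If Lemma \ref{lem:end} applies to the final symbol, then unwinding \eqref{eq:vdc} bounds the left side of \eqref{eq:goal} by $O(\Delta^{-1/2^{i+1}})$, as required.

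It remains to check the hypothesis on $C_2$. We have already done so for $i=0$. Put $B_0(z)=\lambda_0^{-1}g(\lambda_0A_0'(z))=\sum_lb_lz^l$. In cases (a) and (b) respectively,
\[
B_0(z)=\frac1p\Big(\frac1{(1+pz/a_1)(1+pz/a_2)}-1\Big)\qquad\text{and}\qquad B_0(z)=-\frac z{a_1(a_2+pz)}.
\]
Let $l\geq1$. In case (b) we have $\ord_pb_l=l-1$. In case (a), $b_l$ is a unit times $p^{l-1}\sum_{j=0}^l(a_2/a_1)^j$. Since $a_2/a_1\equiv1\pmod p$ and $p$ is odd, this gives $\ord_pb_l=l-1+\ord_p(l+1)$.

After the first step $\Delta$ divides $\lambda$, so that $\lambda^{-1}g(\lambda x)\equiv x\pmod\Delta$. By Lemma \ref{lem:step} and induction, the symbol reached after $i\geq1$ steps satisfies
\[
A(u,z)\equiv\exp_p(ipu)\big(B_0^{(i-1)}(z)-B_0^{(i-1)}(0)\big)\pmod\Delta,
\]
where $B_0^{(i-1)}$ is the derivative of order $i-1$. Hence
\[
C_2(u)\equiv\tfrac12(i+1)!\,b_{i+1}\exp_p(ipu)\pmod\Delta.
\]
The valuation of the right side is bounded in terms of $\delta$, whereas $\ord_p\Delta\to\infty$. So Lemma \ref{lem:end} applies. \qed

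\subsection{Proof of Proposition \ref{prop:farey}}

Replacing $\co_\kappa$ by $\co_\kappa\eta$ and twisting the coefficients, we may assume that $\eta$ is principal. Put $R_1=q/Q$ and $H=Q/Y$, so that $q^\delta\le H\le q^{7\delta}$ and $Z=R_1Hq^{-\delta}$. We open the Gauss sum, and use \eqref{eq:orth} and $\chi_0(1+Qj)=e_{R_1}(a_0j)$. For $v\in\Z_p^\times$ this gives
\[
\E\,w(\chi)\overline\chi(v)=i^{-\mathfrak a}\frac{R_1}{\sqrt q}\sum_{\zeta\in\bmu_{p-1}}\chi_0(\zeta)e_q(\zeta v)\one_{\zeta v\equiv-a_0\pmod{R_1}}.
\]
We apply this with $v=lz$, where $z=n/m$, and we fix $\zeta$. Collecting equal fractions, we may assume that $(m,n)=1$, with coefficients $O(\log q/\sqrt{mn})$. Let $\Sigma$ be the contribution of a dyadic range $M\le m<2M$, $N\le n<2N$. By \eqref{eq:param},
\begin{equation}\label{eq:MN}
M^2+MN\ll y^2Z\ll Qq^{-c}.
\end{equation}

We apply the Cauchy--Schwarz inequality in $l$ and insert a weight $\Psi(l/Y)$, where $\Psi\geq\one_{[0,1]}$ is a Schwartz function whose Fourier transform is supported in $[-1,1]$. On expanding the square we meet pairs $z\equiv z'\pmod{R_1}$, together with the sum of $\Psi(l/Y)e_q(\zeta l(z-z'))$ over one class of $l$ modulo $R_1$. This sum is $O(Y/R_1)$. By Poisson summation it vanishes unless
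\begin{equation}\label{eq:zz}
\zeta(z-z')\equiv R_1h\pmod Q
\end{equation}
for some integer $h$ with $|h|\le H$. Writing $\mathcal N(h)$ for the number of pairs satisfying \eqref{eq:zz}, we obtain
\[
|\Sigma|^2\ll q^\eps\|\alpha\|_2^2\,\frac1H\sum_{|h|\le H}\frac{\mathcal N(h)}{MN}.
\]
By \eqref{eq:MN}, our fractions are distinct modulo $Q$, so $\mathcal N(h)\ll MN$. This suffices for $|h|\le Hq^{-\delta}$. We finish the proof by showing that $\mathcal N(h)\ll MNq^{-c}$ for $Hq^{-\delta}<|h|\le H$.

Write $z'=n'/m'$ and $d=(m,m')$, and restrict to $G\le d<2G$. The point
\[
(a,b)=\Big(\frac{nm'-n'm}d,\frac{mm'}d\Big)
\]
lies in the box $|a|\le4MN/G$, $|b|\le4M^2/G$. It also lies in the lattice $\zeta a\equiv R_1hb\pmod Q$, which has covolume $Q$. Given $(a,b)$, there are $O(q^\eps)$ choices for $m$ and $m'$. Then $n$ is determined modulo $m/d$, and $n$ determines $n'$. If the box contains two independent lattice points, the number of pairs is therefore
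\[
\ll q^\eps\frac{M^3N}{G^2Q}\Big(1+\frac{NG}M\Big)\ll q^\eps MN\,\frac{M^2+MN}Q\ll MNq^{-c}.
\]

Otherwise $z-z'$ takes at most one value. By \eqref{eq:zz}, we can write it in lowest terms as $R_1a_*/b_*$, where $b_*\geq1$, $p\nmid b_*$ and $\zeta a_*\equiv hb_*\pmod{Q/R_1}$. Since $|z-z'|\le Z$, we have $|a_*|\le Hq^{-\delta}b_*<|h|b_*$. Thus $(hb_*)^{p-1}-a_*^{p-1}$ is a positive multiple of $Q/R_1\geq q^{1/2}$. It follows that $b_*\geq q^{1/(2p)}/H\geq q^{1/(4p)}$. As $b_*\mid mm'$, one of $m,m'$ is a multiple of a divisor of $b_*$ of size at least $b_*^{1/2}$. There are $O(q^\eps MNb_*^{-1/2})$ fractions with such a denominator, and each of $z,z'$ determines the other. Summing over dyadic $G$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:second}}

We write $\chi_j=\chi\eta_j$, $w_j=w(\chi_j)$ and $\cl_j=\cl(\chi_j)$.

\subsection{Parts (i) and (iii)}

For (i), apply \eqref{eq:afe} with $r=1$ and $X=q^{1+\delta}$. The dual sum is negligible. So $\cl_1$ is, up to a negligible error, a Dirichlet polynomial of length at most $q^{3/2+2\delta}<Q^2q^{-c}$ with constant term $1+o(1)$. By \eqref{eq:orth} and Lemma \ref{lem:cong}, the other terms contribute $O(q^{-c})$.

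For (iii), apply \eqref{eq:afe} to $\chi_1,\chi_2$ with $X=P^2y^{-2}q^{-\delta}$. The first sum times the two mollifiers has length $P^2q^{-\delta+\eps}$. Its average is $1+o(1)$ by the same argument. The dual sum is $w_1w_2$ times a polynomial in $\overline\chi$ of length $O(R^2y^2q^{2\delta})$. The product of the mollifiers is a polynomial in $\chi$ of length $y^2$. Both coefficient sequences have $\ell^2$ norm $O(q^\eps)$, and by \eqref{eq:param} both lengths are at most $P/(R^{1/2}\Delta^2)$. By Proposition \ref{prop:bilinear}(a), the dual sum contributes $O(q^{-c})$.

\subsection{Part (ii)}

Apply \eqref{eq:afe} to $\chi_1,\overline{\chi_1}$ with $X=q$. Since $qy^2\le Q^2q^{-c}$, Lemma \ref{lem:cong} leaves only the diagonal. With $m_j'=m_j/(m_1,m_2)$, we get
\[
\E|\cl_1|^2=\sumstar_{m_1,m_2}\frac{x_{m_1}x_{m_2}}{[m_1,m_2]}\ \sumstar_n\frac2nV\Big(\frac{n^2m_1'm_2'}q\Big)+o(1).
\]
By \eqref{eq:V} and a contour shift, the inner sum is $(1-1/p)(\log(q/m_1'm_2')+C)+O(q^{-c})$, where $C$ depends only on $p$ and the parity. By \eqref{eq:fourier}, the main term is the integral against $F(\xi_1)F(\xi_2)$ of
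\begin{equation}\label{eq:main2}
\Big(1-\frac1p\Big)\big(\log q+C+\partial_s\big)\prod_{\ell\neq p}\Big(1-\frac1{\ell^{1+s_1+s}}-\frac1{\ell^{1+s_2+s}}+\frac1{\ell^{1+s_1+s_2}}\Big)\bigg|_{s=0}.
\end{equation}
This is $O(\Xi^{O(1)})$, by \eqref{eq:euler} and Cauchy's estimate on $|s|=1/(2\log y)$. The product equals
\[
\frac{\zeta(1+s_1+s_2)}{\zeta(1+s_1+s)\zeta(1+s_2+s)}
\]
times a function that is holomorphic near the origin and has the value $(1-1/p)^{-1}$ there. For fixed $\xi_1,\xi_2$, the quantity \eqref{eq:main2} is therefore $s_1s_2(s_1+s_2)^{-1}\log q+1+o(1)$. Part (ii) follows from dominated convergence and \eqref{eq:Fint}.

\subsection{Part (iv)}

Let $\eta=\eta_1\overline{\eta_2}$, which is nonprincipal, and let $\nu(l)=\sum_{m\mid l}x_m$. For the term $m$ of the mollifier, apply \eqref{eq:afe} with $r=1$ and $X=Y/m$. This gives $\cl_j=\mathcal A_j(Y)+w_j\mathcal B_j(Y)$ for every $Y>0$, where
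\[
\mathcal A_j(Y)=\sum_l\frac{\nu(l)\chi_j(l)}{\sqrt l}V_j\Big(\frac lY\Big),\qquad
\mathcal B_j(Y)=\sum_{m,n}\frac{x_m\chi_j(m)\overline{\chi_j}(n)}{\sqrt{mn}}V_j\Big(\frac{nY}{mq}\Big),
\]
and $V_j$ is the weight attached to $\chi_j$. With $Y_i=Qq^{-2i\delta}$ for $i=1,2,3$, we write
\begin{align*}
\cl_1\overline{\cl_2}={}&\mathcal A_1(Y_2)\overline{\mathcal A_2(Y_1)}+\mathcal A_1(Y_2)\overline{w_2\mathcal B_2(Y_1)}\\
&+w_1\mathcal B_1(Y_2)\overline{\mathcal A_2(Y_3)}+w_1\overline{w_2}\,\mathcal B_1(Y_2)\overline{\mathcal B_2(Y_3)}.
\end{align*}
Call the averages of these four terms $S_1,\dots,S_4$.

In $S_3$ we truncate at $l\le Y_3q^{\delta/2}$ and $n/m\le q^{1+\delta/2}/Y_2$. The product of these two bounds is $q^{1-\delta}$, so Proposition \ref{prop:farey} gives $S_3\ll q^{-c}$. The same argument applies to $\overline{S_2}$.

In $S_1$ only the diagonal matters, by Lemma \ref{lem:cong} and $Y_1Y_2=Q^2q^{-6\delta}$. We expand $\nu(l)^2$ and apply Lemma \ref{lem:L1}(i), noting that $Y_2/y^2\geq q^\delta$. This gives
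\[
S_1=L(1,\eta)\sum_{m_1,m_2}\frac{x_{m_1}x_{m_2}\eta([m_1,m_2])}{[m_1,m_2]}+O(q^{-c}).
\]
The main term is the integral against $F(\xi_1)F(\xi_2)$ of
\[
L(1,\eta)\prod_\ell\Big(1-\frac{\eta(\ell)}{\ell^{1+s_1}}-\frac{\eta(\ell)}{\ell^{1+s_2}}+\frac{\eta(\ell)}{\ell^{1+s_1+s_2}}\Big).
\]
This is $O(\Xi^{O(1)})$ by \eqref{eq:euler} and \eqref{eq:L1euler}. For fixed $\xi_1,\xi_2$ it equals
\[
(1+o(1))\frac{L(1,\eta)L(1+s_1+s_2,\eta)}{L(1+s_1,\eta)L(1+s_2,\eta)}=1+o(1),
\]
by Lemma \ref{lem:L1}(ii). Hence $S_1=1+o(1)$.

It remains to show that $S_4=o(1)$. Let $m_j,n_j$ be the variables of $\mathcal B_j$, and truncate at $n_1,n_2\le yq^{1+\delta}/Y_3$. The character occurs in the form $\chi(m)\overline\chi(n)$, with $m=m_1n_2$ and $n=m_2n_1$. By \eqref{eq:param}, both $m$ and $n$ are at most
\[
N:=y^2q^{1+\delta}/Y_3=py^2Rq^{7\delta}\le P/(R^{1/2}\Delta^2).
\]

Suppose first that $P|(a_1-a_2)R|_p\geq\Delta$. We separate the variables by using \eqref{eq:V} on the line $\Re s=1/\log q$, at a cost of $O(q^\eps)$. Proposition \ref{prop:bilinear}(b) then gives $S_4\ll q^{-c}$.

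Suppose now that $P|(a_1-a_2)R|_p<\Delta$. Then $a_1\equiv a_2\pmod{Q_0}$, where $Q_0=P/(R\Delta)\geq q^{1/2}$. Moreover,
\[
R^{-1}(\Phi_{a_1}-\Phi_{a_2})(R\tau)\in(a_1-a_2)R\,\Z_p\langle\tau\rangle.
\]
By Lemma \ref{lem:root}, $w_1\overline{w_2}$ is therefore $\psi_\tau(a_1/a_2)$ times a function of $\tau$ with period $\Delta$. Such a function is a linear combination of the functions $\psi_\tau(\exp_p(jQ/\Delta))$ with $0\le j<\Delta$. So $\E\,w_1\overline{w_2}\chi(m)\overline\chi(n)$, which has modulus at most $1$, vanishes unless $m\equiv vn\pmod Q$ for one of at most $p\Delta$ values of $v$. Each of these satisfies $v^{p-1}\equiv1\pmod{Q_0}$. By Lemma \ref{lem:cong}, the terms with $m\neq n$ contribute
\[
\ll q^\eps\Delta\big(N/Q+q^{-1/(4p)}\big)\ll q^{-c}.
\]
On the diagonal we remove the truncation, and write $d=(m_1,m_2)$ and $n_j=lm_j/d$. Lemma \ref{lem:L1}(i) applies to the sum over $l$, which has length $dq/Y_2\geq q^\delta$. We obtain
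\[
S_4=\E[w_1\overline{w_2}]\,L(1,\overline\eta)\sumstar_{m_1,m_2}\frac{x_{m_1}x_{m_2}\eta((m_1,m_2))}{[m_1,m_2]}+O(q^{-c}).
\]
After inserting \eqref{eq:fourier}, the Euler factors are $1-\ell^{-1-s_1}-\ell^{-1-s_2}+\eta(\ell)\ell^{-1-s_1-s_2}$. By \eqref{eq:euler} and \eqref{eq:L1euler}, the first term on the right is $\ll|L(1,\eta)|^2/(\log y)^2$. This is $o(1)$ by Lemma \ref{lem:L1}(ii). \qed

\section{Proof of Theorem \ref{thm:third}}

Here $\theta=1-\rho=10^{-3}$, so Proposition \ref{prop:bilinear} allows $N=q^{0.99}$. We first show that
\begin{equation}\label{eq:threeroots}
\E\,w(\chi\eta_1)w(\chi\eta_2)w(\chi\eta_3)\chi(v)\ll RP^{-1/6}\ll q^{-0.16}
\end{equation}
uniformly for $v\in\Z_p^\times$. By Lemma \ref{lem:root}, the left side has the same modulus as the mean of $e_P(\varphi(\tau))$, where $\varphi(\tau)=u\tau+R^{-1}\sum_j\Phi_{a_j}(R\tau)$ for some $u\in\Z_p$. Shifting $\tau$ by multiples of $p^{\lceil\kappa/2\rceil}$ shows that only those $\tau$ with $\varphi'(\tau)\equiv0\pmod{p^{\lfloor\kappa/2\rfloor}}$ contribute. For these, $x=pR\tau$ satisfies
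\[
(x+a_1)(x+a_2)(x+a_3)-a_1a_2a_3\exp_p(-pu)\equiv0\pmod{p^{\lfloor\kappa/2\rfloor}}.
\]
So $x$ lies within $p$-adic distance $O(P^{-1/6})$ of one of the three roots of this monic cubic in $\overline{\Q}_p$. The proportion of such $\tau$ is $O(RP^{-1/6})$, which proves \eqref{eq:threeroots}.

Let $S(X)$ be the first sum in \eqref{eq:afe} for a single character $\chi$. Put
\[
L_0(\chi)=S(q^{1/100}),\qquad L_i(\chi)=S(q^{(i+1)/100})-S(q^{i/100})\quad(1\le i\le100).
\]
Up to negligible errors, $L(1/2,\chi)=\sum_iL_i(\chi)$, and $L_i(\chi)$ is a polynomial in $\chi$ of length $q^{(i+1)/100+\eps}$. For $i\geq1$, \eqref{eq:afe} also gives a dual form of $L_i(\chi)$, namely $w(\chi)$ times a polynomial in $\overline\chi$ of length $q^{1-i/100+\eps}$. In both forms the $n$th coefficient is $O(n^{-1/2})$.

Consider the average of $\prod_jL_{i_j}(\chi\eta_j)$ times the three mollifiers. By symmetry we may assume that $i_1\le i_2\le i_3$. There are three cases.
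\begin{enumerate}
\item If $i_2+i_3\le120$, then $i_1\le60$, and the whole product is a polynomial in $\chi$ of length at most $q^{1.84}$. By Lemma \ref{lem:cong}, its average is its constant term plus $O(q^{-c})$. The constant term is $1+o(1)$ if all the $i_j$ are zero, and $o(1)$ otherwise.
\item If $i_2+i_3>120$ and $i_1\le95$, then $i_2\geq1$, and we use the dual form for the last two factors. We obtain $w(\chi\eta_2)w(\chi\eta_3)$ times a polynomial in $\overline\chi$ of length at most $q^{0.8}$ and a polynomial in $\chi$ of length at most $q^{0.97}$. By Proposition \ref{prop:bilinear}(a), the average is $O(q^{-c})$.
\item If $i_1\geq96$, we use the dual form for all three factors. The product of all the lengths, including those of the mollifiers, is at most $q^{0.13}$. By \eqref{eq:threeroots}, the average is $O(q^{0.065-0.16})$.
\end{enumerate}
Summing over the finitely many triples proves the theorem. \qed

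\section{Proof of Theorem \ref{thm:fourth}}

We write $d_2$ for the divisor function, $\sigma_1$ for the sum of divisors, and $c_r(h)$ for the Ramanujan sum. With $\gamma$ denoting Euler's constant, put
\[
\Lambda_{m,r}(x)=\frac{(m,r)}{mr}\Big(\log\frac{x(m,r)^2}{mr^2}+2\gamma\Big).
\]
We use the following case of a theorem of Duke, Friedlander and Iwaniec \cite[Theorem 1]{DFI94}. Let $\Omega$ be smooth and supported in $(0,X]^2$, with $x_1^ix_2^j\partial_1^i\partial_2^j\Omega(x_1,x_2)\ll_{i,j}1$. Then for $h\ne0$,
\begin{multline}\label{eq:dfi}
\sum_{m_1n_1-m_2n_2=h}d_2(n_1)d_2(n_2)\Omega(m_1n_1,m_2n_2)\\
=\sum_{r\geq1}c_r(h)\int\Omega(x+h,x)\Lambda_{m_1,r}(x+h)\Lambda_{m_2,r}(x)\,dx+O(X^{3/4+\eps}),
\end{multline}
where the first sum is over $n_1,n_2$. This is stated in \cite{DFI94} for $(m_1,m_2)=1$. The general case follows on dividing the equation by $d=(m_1,m_2)$. Indeed, a comparison of Euler factors shows that
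\[
\sum_rc_r(h)\Big(\frac{(m_1,r)}r\Big)^{1+z_1}\Big(\frac{(m_2,r)}r\Big)^{1+z_2}
\]
vanishes if $d\nmid h$, and otherwise equals $d$ times the same series for $(m_1/d,m_2/d,h/d)$.

Let $b_m=\sum_{m_1m_2=m}x_{m_1}x_{m_2}$, $\nu_2=b*d_2$ and $Y=qy^5$. We apply \eqref{eq:afe} to $L(1/2,\chi)^2$ with $X=Y/m$. This gives $\cl(\chi)^2=\mathcal A(\chi)+w(\chi)^2\mathcal B(\chi)$, where
\[
\mathcal A(\chi)=\sum_l\frac{\nu_2(l)\chi(l)}{\sqrt l}V\Big(\frac lY\Big),\qquad
\mathcal B(\chi)=\sum_{m,n}\frac{b_md_2(n)\chi(m)\overline\chi(n)}{\sqrt{mn}}V\Big(\frac{ny^5}{mq}\Big).
\]
We bound the two mean squares separately.

\subsection{The diagonal terms}

In $\mathcal B$ we have $m\le y^2$, and we may assume that $n/m\le q^{1+\eps}y^{-5}$. Distinct fractions $n/m$ are then distinct modulo $q$. We collect equal fractions, and use orthogonality and Rankin's trick, to get
\[
\sum_{\chi\pmod q}|\mathcal B(\chi)|^2\ll1+q\sumstar_{(m,n)=1}\frac1{(mn)^{1+s_0}}\Big(\sumstar_d\frac{b_{dm}d_2(dn)}d\Big)^2,\qquad s_0=\frac1{\log y}.
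\]
Insert \eqref{eq:fourier}, and put $\alpha_\ell=\ell^{-s_1}+\ell^{-s_2}$ and $\beta_\ell=\ell^{-s_3}+\ell^{-s_4}$. The Euler factor at $\ell\ne p$ is
\[
1-\frac{2\alpha_\ell+2\beta_\ell}\ell+\frac{4+\alpha_\ell\beta_\ell}{\ell^{1+s_0}}+O(\ell^{-2}).
\]
By \eqref{eq:euler} the product is $O(\Xi^{O(1)})$, so $\sum_\chi|\mathcal B(\chi)|^2\ll q$. Similarly,
\begin{equation}\label{eq:nu2}
\sum_{l\le q^2}\frac{\nu_2(l)^2}l\ll\sum_l\frac{\nu_2(l)^2}{l^{1+s_0}}\ll1,
\end{equation}
as the Euler factors are now $1+(2-\alpha_\ell)(2-\beta_\ell)\ell^{-1-s_0}+O(\ell^{-2})$.

We split $\mathcal A$ smoothly into a part with $l\le q$, a negligible tail, and a sum $\sum_l\nu_2(l)\chi(l)W(l)$. Here $W$ is real and supported in $[q/2,qy^6]$, and $x^jW^{(j)}(x)\ll_jx^{-1/2}$. The first part contributes $O(q)$, by orthogonality and \eqref{eq:nu2}. In the last sum, we express the primitive character $\chi$ in terms of additive characters and then use orthogonality. The contribution of this sum is at most
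\[
\sumstar_{a\pmod q}\Big|\sum_l\nu_2(l)W(l)e_q(al)\Big|^2=\sum_hc_q(h)\sum_l\nu_2(l+h)\nu_2(l)W(l+h)W(l).
\]
The term $h=0$ is $O(q)$ by \eqref{eq:nu2}.

\subsection{The off-diagonal terms}

For $h\ne0$ we apply \eqref{eq:dfi} with $\Omega=qW(x_1)W(x_2)$ and $X=qy^6$. As $\sum_{|h|\le X}|c_q(h)|\ll qy^6$, the error terms add up to $O(q^{3/4}y^{15})=o(q)$. Put $\Lambda_r=\sum_mb_m\Lambda_{m,r}$. The main term is
\begin{equation}\label{eq:offmain}
2\sum_{r\geq1}\sum_{h\geq1}c_q(h)c_r(h)G_r(h),\qquad G_r(h)=\int(W\Lambda_r)(x+h)\,(W\Lambda_r)(x)\,dx.
\end{equation}
Let $K_r$ be the maximum of $|\Lambda_r(x)|+x|\Lambda_r'(x)|$ on $[q/2,qy^6]$. Trivially $K_r\ll y^3r^{-1}\log(qr)$ and $|c_r(h)|\le(r,h)$. So the terms with $r\geq q$ contribute $O(q^\eps y^{12})$.

For $r<q$ we have, uniformly in $H$,
\[
\sum_{1\le h\le H}c_q(h)c_r(h)=\sum_{d\mid r}d\mu(r/d)\sum_{1\le j\le H/d}c_q(dj)\ll q\sigma_1(r),
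\]
because $c_q(n)=q\one_{q\mid n}-(q/p)\one_{(q/p)\mid n}$ and $q\nmid d$. Also $\int_0^\infty|G_r'(h)|\,dh\ll K_r^2\log q$. By partial summation, \eqref{eq:offmain} is $O(q)$ provided that
\begin{equation}\label{eq:Kr}
\sum_{r<q}\sigma_1(r)K_r^2\ll\frac1{\log q}.
\end{equation}

The numbers $x\Lambda_r'(x)$ and $\Lambda_r(x)$ are the value and the derivative at $s=0$ of
\[
\frac1r\Big(\frac{xe^{2\gamma}}{r^2}\Big)^s\sum_mb_m\frac{(m,r)^{1+2s}}{m^{1+s}}.
\]
We express both by Cauchy's formula on the circle $|s|=1/(2\log y)$, where $(xe^{2\gamma}/r^2)^s\ll1$. After inserting \eqref{eq:fourier}, the sum over $m$ becomes
\[
\frac{\varrho(r)}{\zeta(1+s+s_1)\zeta(1+s+s_2)}\ll\frac{|\varrho(r)|\,\Xi^{O(1)}}{(\log q)^2}.
\]
Here $\varrho$ is multiplicative and bounded on prime powers, and
\[
\varrho(\ell)=1-\ell^{s-s_1}-\ell^{s-s_2}+O(1/\ell).
\]
By \eqref{eq:mertens} we have $\sum_\ell\big||\varrho(\ell)|^2-1\big|/\ell\ll\log\Xi$. Hence
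\[
\sum_{r<q}\frac{\sigma_1(r)|\varrho(r)|^2}{r^2}\ll\Xi^{O(1)}\log q.
\]
The derivative costs a factor $\log q$ in $K_r$. By Minkowski's inequality, the left side of \eqref{eq:Kr} is therefore $\ll(\log q)^2(\log q)^{-4}\log q$. This proves \eqref{eq:Kr} and the theorem. \qed

\section{Proofs of Theorems \ref{thm:two}, \ref{thm:three} and \ref{thm:thin}}

Every full orbit, and every thin orbit with parameter at least $\rho k$, is a disjoint union of thin orbits $\co_\kappa$ with $\kappa=\lfloor\rho k\rfloor$. Our estimates are uniform in the orbit, so they pass to such unions.

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Put $v=(2\theta)^{-1}\int_0^1f'(t)^2dt$. Take $\theta$ close to $(7\rho-5)/4$, and take $f$ with $\int_0^1f'(t)^2dt$ close to $1$. Then $v$ is as close as we like to $2/(7\rho-5)$. Since $\rho>6/7$, we may assume that $v<2$.

Let $X_j=\Re\cl(\chi\eta_j)$. This is the central value mollified as in \cite{MV00}, and it vanishes whenever $L(1/2,\chi\eta_j)$ does. Parts (i)--(iii) of Theorem \ref{thm:second} give
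\[
\E X_j=1+o(1),\qquad\E X_j^2=1+v+o(1).
\]
By the Cauchy--Schwarz inequality, $X_1\neq0$ for a proportion at least $1/(1+v)-o(1)$ of the orbit. This proves the second assertion of the theorem, and hence the first when $\eta_1=\eta_2$.

If $\eta_1\ne\eta_2$, then parts (iii) and (iv) give $\E X_1X_2=1+o(1)$. Put $t=(2-v)/(2+v)\in(0,1)$ and
\[
\mathcal F=(1+t)\bigg(\Big(1-t\,\frac{X_1+X_2}2\Big)^2+t\Big(\frac{X_1-X_2}2\Big)^2\bigg)\geq0.
\]
Expanding the squares gives the identity
\[
\mathcal F=1+t\Big(1-(1+t)\frac{X_1+X_2}2\Big)^2-t(1+t)X_1X_2.
\]
So $\mathcal F\geq1$ whenever $X_1X_2=0$. On the other hand, since $v/2=(1-t)/(1+t)$,
\[
\E\,\mathcal F=(1+t)\Big((1-t)^2+\frac{t^2v}2+\frac{tv}2\Big)+o(1)=1-t^2+o(1).
\]
Hence $X_1X_2\ne0$ for a proportion at least $t^2-o(1)$ of the orbit. As $v\to2/(7\rho-5)$, we have $t\to(7\rho-6)/(7\rho-4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
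The first bound of Theorem \ref{thm:thin} holds for $\co$, for every fixed $\rho\in(6/7,1)$. Let $\rho\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take $\theta=10^{-3}$, and let $\mathcal N$ be the number of $\chi\in\co$ for which all three central values are nonzero. The characters $\chi\eta_j$ are primitive. Theorem \ref{thm:third}, H\"older's inequality and Theorem \ref{thm:fourth} therefore give
\[
(1+o(1))|\co|=\Big|\sum_{\chi\in\co}\prod_{j=1}^3\cl(\chi\eta_j)\Big|\le\mathcal N^{1/4}\prod_{j=1}^3\Big(\sum_{\chi\in\co}|\cl(\chi\eta_j)|^4\Big)^{1/4}\ll\mathcal N^{1/4}q^{3/4}.
\]
Since $|\co|\gg_pq$, we conclude that $\mathcal N\gg_pq$.
\end{proof}

\end{document}
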